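# Mirrored pairs of extremal non-decomposable entanglement witnesses exist for two qudits of every dimension d ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two entanglement witnesses (EWs) are mirrored when they are the lower and the upper separable bound of one observable. A mirrored pair of optimal non-decomposable EWs was recently found for two qutrits, and the question of higher dimensions was left open. For every $d\ge3$ we give an explicit mirrored pair on $\mathbb C^d\otimes\mathbb C^d$ whose members are non-decomposable and exposed, hence extremal as well as optimal. For $d\ge5$ the two members can have different spectra. We also prove that a mirrored pair of optimal non-decomposable EWs exists on $\mathbb C^m\otimes\mathbb C^n$, $m,n\ge2$, if and only if $mn>6$.

## 1. Introduction

A Hermitian operator on $\mathbb C^m\otimes\mathbb C^n$ is block-positive if its expectation value in every product vector is non-negative. It is an entanglement witness (EW) if it also has a negative eigenvalue [1]. Witnesses of the form $A+B^\Gamma$, with $A,B\ge0$ and $\Gamma$ the partial transposition, are called decomposable. Only non-decomposable EWs detect entangled states with positive partial transpose (PPT). Such EWs do not exist for $mn\le6$ [2].

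Bae, Chruściński and Hiesmayr [3] associated with an EW $W$ the mirrored operator
$$W_{\rm M}=\mu\,\mathbb 1-W,$$
where $\mu$ is the least number that makes it block-positive. One measurement then tests both operators. At fixed $\mu$, whatever is subtracted from $W$ is added to $W_{\rm M}$. This led to the conjecture [4] that the mirror of an optimal EW never detects PPT entanglement.

Chruściński, Bera, Bae and Hiesmayr [5] refuted the conjecture with two locally unitarily equivalent, bi-spanning EWs on $\mathbb C^3\otimes\mathbb C^3$, built from mutually unbiased bases. They also found non-decomposable pairs for $d=5,7$, without establishing optimality, and asked for a generalization to higher dimensions. Seong et al. [6] treated multipartite systems and optimal pairs in dimension three. They noted that in all mirrored optimal pairs obtained so far the two members are locally unitarily equivalent.

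Here we strengthen the result of Ref. [5] in three ways. We replace optimality by extremality, for all $d\ge3$. We remove the local unitary equivalence. Finally, we determine all bipartite dimensions in which optimal non-decomposable pairs exist.

Section 2 fixes the terminology. Section 3 contains the theorems and the witnesses, and Section 4 proves that the witnesses are exposed. Section 5 treats unequal dimensions, and Section 6 lists open questions.

## 2. Optimal and exposed entanglement witnesses

We identify an operator with its form $W(x,y)=\langle x\otimes y|W|x\otimes y\rangle$. Every function that is a Hermitian form in $x$ and in $y$ separately arises in this way. A *zero* of $W$ is a pair with $W(x,y)=0$. A zero of a block-positive form is a minimum, so all first derivatives vanish there.

An EW is *optimal* if subtracting any nonzero positive operator destroys block-positivity. It is *non-decomposable optimal* if both $W$ and $W^\Gamma$ are optimal. A sufficient condition is the *bi-spanning* property [7]: over all zeros, the vectors $x\otimes y$ span the whole space, and so do the vectors $\bar x\otimes y$. A nonzero bi-spanning block-positive operator is automatically non-decomposable, because in $A+B^\Gamma$ both $A$ and $B$ would annihilate a spanning set.

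A block-positive $W$ is *exposed* if every block-positive operator that vanishes on the zeros of $W$ is a multiple of $W$. An exposed operator is extremal: apart from its own multiples, no block-positive operator can be subtracted from it. Invertible linear or antilinear substitutions in $x$ or $y$ preserve exposedness. The following implication is standard (cf. [8]).

**Lemma 1.** *If $W$ is exposed and $W(x,\cdot)$ has rank at least two for some $x$, then $W$ is bi-spanning.*

*Proof.* Otherwise a nonzero form $|\langle\psi|x\otimes y\rangle|^2$ or $|\langle\psi|\bar x\otimes y\rangle|^2$ vanishes on the zeros of $W$ and is therefore proportional to $W$. These forms have rank at most one in $y$. ∎

We shall split vectors into two blocks, $x=(a,u)$ and $y=(b,v)$.

**Lemma 2.** *Let $V$ be block-positive. Suppose that it vanishes whenever $u=0$, $b=0$, and whenever $a=0$, $v=0$. Then*
$$V=A(a,b)+B(u,v)-2C(a,u,b,v).\tag{1}$$
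*Here $A$ and $B$ are Hermitian forms in each argument. The form $C$ is real-linear in each of its four arguments and invariant under the overall phases of $x$ and of $y$.*

*Proof.* Consider the part of $V$ of degree $k$ in $a$ and degree $l$ in $b$. Since $V$ vanishes to second order on both subspaces, this part is zero unless $(2-k)+l\ge2$ and $k+(2-l)\ge2$. These conditions give $k=l$. ∎

We normalize pairs as $W_\pm=\mathbb 1\pm X$. If both operators are block-positive and have zeros with $x,y\ne0$, each is the mirror of the other, with $\mu=2$.

## 3. Results

**Theorem 1.** *For every $d\ge3$ there is a mirrored pair on $\mathbb C^d\otimes\mathbb C^d$ whose members are both exposed, bi-spanning and non-decomposable. For $d\ge5$ they can be chosen with different spectra.*

**Theorem 2.** *Let $m,n\ge2$. A mirrored pair of non-decomposable optimal EWs on $\mathbb C^m\otimes\mathbb C^n$ exists if and only if $mn>6$. Both members can then be chosen bi-spanning.*

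The pairs of Theorem 1 come from three constructions.

### Dimension three

Here a known family already contains the pair. With indices taken modulo 3, let
$$W[a,b,c;\theta]=\sum_j\Big(a|x_jy_j|^2+b|x_{j+1}y_j|^2+c|x_jy_{j+1}|^2-2\,{\rm Re}\,\big(e^{i\theta}\,\overline{x_jy_j}\,x_{j+1}y_{j+1}\big)\Big).$$
We use the following special case of the results of Ha and Kye [8, Sec. 3]. Let $\theta=\pm\pi/2$, $\tau>0$, and
$$(a,b,c)=(1-K\tau,\;K\tau^2,\;K),\qquad K=\frac{\sqrt3-1}{1-\tau+\tau^2}.$$
Then $W[a,b,c;\theta]$ is an exposed EW. Up to scalars, its zeros form four orbits of the torus action $(x_j,y_j)\mapsto(e^{i\phi_j}x_j,e^{-i\phi_j}y_j)$. On one orbit, $|x_j|$ and $|y_j|$ do not depend on $j$. The other three are supported on the pairs $\{j,j+1\}$ and satisfy
$$|x_j/x_{j+1}|^2=|y_{j+1}/y_j|^2=\tau.\tag{2}$$

Now choose $\tau+\tau^{-1}=1+\sqrt3$. Then $a=1/\sqrt3$ and $b+c=2/\sqrt3$, and replacing $\tau$ by $\tau^{-1}$ exchanges $b$ and $c$. Hence the two exposed witnesses
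$$W_+=\sqrt3\,W[a,b,c;\pi/2],\qquad W_-=\sqrt3\,W[a,c,b;-\pi/2]\tag{3}$$
add up to $2\,\mathbb 1$.

### Dimension four

Write $x=(a,u)\in\mathbb C^2\oplus\mathbb C^2$ and $y=(b,v)\in\mathbb C\oplus\mathbb C^3$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and let $S(Q_1,Q_2,Q_3)=(-Q_2,Q_1,Q_3)$. Define $p,q\in\mathbb R^3$ and $c\in\mathbb C^3$ by
$$p+iq=u^\dagger\sigma a,\qquad c=(p+iSq)/\sqrt2,$$
and put
$$F_4=|a|^2|b|^2+|u|^2|v|^2-2\,{\rm Re}\,(\bar b\,c^\dagger v).\tag{4}$$
Since $|c|^2=|a|^2|u|^2-\frac12|u^\dagger a|^2$, we have $F_4\ge(|a||b|-|u||v|)^2\ge0$.

**Proposition 1.** *$F_4$ is exposed.*

The antiunitary map $\Theta(a,u)=(\sigma_2\bar u,\sigma_2\bar a)$ exchanges $|a|$ with $|u|$ and sends $c$ to $-c$. Therefore
$$F_4(x,y)+F_4(\Theta x,y)=|x|^2|y|^2.$$
Twice these two terms is the required pair.

### Dimensions five and higher

Let $\mathbb H$ be the quaternions, with units $\mathbf i,\mathbf j,\mathbf k$ and inner product $\langle p,q\rangle={\rm Re}(p\bar q)$. Identify $(z_1,z_2)\in\mathbb C^2$ with $z_1+\mathbf jz_2$, so that complex scalars act from the right.

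Put $N=\lceil d/2\rceil-1\ge2$. Write vectors of $\mathbb C^d$ as $x=(a,u_1,\dots,u_N)$ and $y=(b,v_1,\dots,v_N)$, with entries in $\mathbb H$. For odd $d$, the last entries $u_N,v_N$ are restricted to $\mathbb C$. The real components of $u_j\bar a$ are Hermitian forms in $x$, because they are quadratic and phase invariant. Define
$$r={\rm Re}(u_1\bar a),\qquad s={\rm Re}(v_1\bar b),\qquad G=\sum_{j=1}^N{\rm Re}(u_j\bar a\,v_j\bar b)-rs,$$
$$F_\pm=|a|^2|b|^2+|u|^2|v|^2-2rs\mp2G.\tag{5}$$

**Proposition 2.** *$F_+$ and $F_-$ are block-positive and exposed.*

In the excluded case $N=1$, the form $F_+$ is equivalent to the Robertson map [9] for $d=4$ and to the Miller–Olkiewicz map [10] for $d=3$. A different exposed generalization of the latter was given in Ref. [11].

The two forms (5) become mirror images after local filtering. Put $\alpha=|a|^2-|u|^2$ and $\beta=|b|^2-|v|^2$. For $0<\varphi<\pi$ let
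$$X_\varphi=\cos\varphi\,(\alpha\beta-4rs)+2\sin\varphi\,(r\beta+s\alpha)-4G.\tag{6}$$
For real $t$ consider the invertible complex-linear map
$$L_t x=\big(\lambda a,\ \nu(u_1-ta),\ \nu u_2,\dots,\nu u_N\big),\qquad \lambda^4=2(1+t^2),\quad \nu^4=\frac2{1+t^2},$$
with $\lambda,\nu>0$. The shift $u_1\mapsto u_1-ta$ changes only the real part of $u_1\bar a$, so it leaves $G$ unchanged. Thus
$$\begin{aligned}F_\pm(L_tx,L_ty)={}&\lambda^4|a|^2|b|^2+\nu^4\big(|u|^2-2tr+t^2|a|^2\big)\big(|v|^2-2ts+t^2|b|^2\big)\\&-4(r-t|a|^2)(s-t|b|^2)\mp4G.\end{aligned}$$
Expanding with $t=\tan(\varphi/2)$ gives
$$(\mathbb 1+X_\varphi)(x,y)=F_+(L_tx,L_ty),\qquad(\mathbb 1-X_\varphi)(x,y)=F_-(L_{-1/t}\,x,L_{-1/t}\,y).$$
So both operators $\mathbb 1\pm X_\varphi$ are exposed.

The components of $u_j\bar a$ correspond to traceless operators, and $\alpha$ has trace $4-d$. Hence
$${\rm Tr}(\mathbb 1\pm X_\varphi)=d^2\pm(d-4)^2\cos\varphi.$$
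For $\varphi\ne\pi/2$ the two spectra differ, so no unitary relates the two witnesses.

All the forms (3)–(5) satisfy the rank condition of Lemma 1. Theorem 1 therefore follows from Propositions 1 and 2.

## 4. Methods

In both proofs, $V$ is a block-positive form that vanishes on the zeros of the form under study. Lemma 2 applies to $V$. We determine $A$, $B$ and $C$ in (1) from the vanishing of first derivatives.

### 4.1 Proof of Proposition 1

For $P,Q\in\mathbb R^3$ write $[P,Q]=(P+iSQ)/\sqrt2$. Since $i[0,Q]=-[SQ,0]$, every Hermitian form $H$ on $\mathbb C^3$ satisfies
$$H([SQ,0])=H([0,Q]),\qquad H([SQ,0],[0,Q])=0.\tag{7}$$
Here two arguments denote the associated real symmetric bilinear form. We also need the fact that the four quadratic polynomials
$$Q\cdot SQ=Q_3^2,\qquad Q\times SQ=\big(Q_3(Q_2-Q_1),\,-Q_3(Q_1+Q_2),\,Q_1^2+Q_2^2\big)\tag{8}$$
are linearly independent.

If $a,u$ are orthonormal, then $b=1$, $v=[p,q]$ gives a zero of $F_4$. Here $(p,q)$ runs over all orthonormal pairs in $\mathbb R^3$, and
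$$h:=u^\dagger\sigma u=-a^\dagger\sigma a=q\times p.$$
To see this, take $u=(1,0)$, $a=(0,1)$ and apply $SU(2)$.

Write $B(u,v)=|u|^2B_0(v)+B_h(v)$, where $B_0$ and $B_h$ are Hermitian forms and $B_h$ is linear in $h$. Write also $C(a,u,1,v)={\rm Re}\,u^\dagger L(v)a$, where the $2\times2$ matrix $L(v)$ is real-linear in $v$.

*Step 1: $B_h=0$.* The derivative in a direction $v'$ gives
$$(B_0+B_h)([p,q],v')={\rm Re}\,u^\dagger L(v')a.$$
Since $u^\dagger a=0$, the right side is linear in $(p,q)$. Hence $B_h([p,q],v')=\Lambda(p)+\Lambda'(q)$, with linear functionals $\Lambda,\Lambda'$ that depend on $v'$. Comparing $(p,q,h)$ with $(p,-q,-h)$ yields
$$B_h([p,0],v')=\Lambda'(p\times h),\qquad B_h([0,q],v')=\Lambda(h\times q).\tag{9}$$

Let $f(h,P,Q)$ be any of the three trilinear forms
$$B_h([P,0],[Q,0]),\qquad B_h([0,P],[0,Q]),\qquad B_h([P,0],[0,Q]).$$
By (9), $f(h,P,Q)+f(P,h,Q)$ vanishes for $h\perp P$. It therefore equals $2(h\cdot P)(w\cdot Q)$ for some vector $w$. Likewise $f(h,P,Q)+f(Q,P,h)=2(h\cdot Q)(w'\cdot P)$, and setting $h=P=Q$ shows that $w'=w$. Put
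$$T_w(P,Q)=(w\cdot Q)P+(w\cdot P)Q-(P\cdot Q)w.$$
Then $f-h\cdot T_w$ is totally antisymmetric, so $f=h\cdot\big(T_w(P,Q)+\kappa\,P\times Q\big)$.

Denote the parameters of the three forms by $w_k,\kappa_k$, $k=1,2,3$. Condition (7) becomes
$$T_{w_1}(SQ,SQ)=T_{w_2}(Q,Q),\qquad T_{w_3}(SQ,Q)+\kappa_3\,SQ\times Q=0.$$
The scalar product of the first equation with $Q\times SQ$ gives $w_1=w_2$, by (8). The equation then reads $(w_1\cdot SQ)SQ=(w_1\cdot Q)Q$, which forces $w_1=0$. The scalar product of the second equation with $Q$ gives $|Q|^2\,w_3\cdot SQ=0$. So $w_3=0$, and then $\kappa_3=0$. Finally $\kappa_1=\kappa_2=0$, because the first two forms are symmetric in $P,Q$. Thus $B_h=0$.

*Step 2: $A$ and $B_0$.* The derivatives along $a$ and along $u$ give $A=C=B$ at each zero. Hence
$$B_0([p,q])=A(a,1)=\lambda+g\cdot(q\times p)$$
for some $\lambda\in\mathbb R$ and $g\in\mathbb R^3$.

The part even in $q$ reads $B_0([p,0])+B_0([0,q])=\lambda$. Any two unit vectors have a common orthogonal unit vector, so both terms are constant. By (7), each equals $\lambda/2$.

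The part odd in $q$ gives $2B_0([P,0],[0,Q])=g\cdot(Q\times P)+\gamma\,P\cdot Q$ for some $\gamma$. By (7) and (8), $g=0$ and $\gamma=0$. Therefore $A=\lambda|a|^2|b|^2$ and $B=\lambda|u|^2|v|^2$.

*Step 3: $C$.* Replace $V$ by $V-\lambda F_4$. Its derivatives still vanish at the zeros of $F_4$, and now $A=B=0$. The $v$-derivative gives $u^\dagger L(v')a=0$ for all $u\perp a$, so $L(v')$ is a scalar matrix. The $u$-derivative gives $L([p,q])a=0$. The vectors $[p,q]$ span $\mathbb C^3$ over $\mathbb R$, so $L=0$. ∎

### 4.2 Proof of Proposition 2

In $F_-$, change the signs of $u_2,\dots,u_N$. Both forms then read
$$F=|a|^2|b|^2+|u|^2|v|^2-2\sum_j\big\langle\rho_j(a,u_j),\,v_j\bar b\big\rangle.$$
Here $\rho_j(a,p)=a\bar p$, with the single exception $\rho_1(a,p)=p\bar a$ for $F_-$. The Cauchy–Schwarz inequality gives $F\ge(|a||b|-|u||v|)^2$. Substitution shows that
$$v_j=\rho_j(a,u_j)\,b/|u|^2\tag{10}$$
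is a zero for all $a,b$ and $u\ne0$, provided that $v_N\in\mathbb C$ when $d$ is odd.

Call an index $j$ *full* if $u_j$ ranges over $\mathbb H$. The only index that is not full is $N$, for odd $d$.

*Step 1: $A=\lambda|a|^2|b|^2$.* Use the zeros with $u=v=(0,\dots,0,1)$ and $a=\bar b/|b|^2$. Write $A=a^\dagger A_ba$, where the entries of the $2\times2$ matrix $A_b$ are sesquilinear forms in $b$. The $a$-derivative shows that $A_ba$ is a real-linear function of $b$.

The quaternion $\bar b$ has complex coordinates $(\bar b_1,-b_2)$. So for each row $(f_1,f_2)$ of $A_b$, the polynomial $f_1\bar b_1-f_2b_2$ is divisible by $|b|^2$. Its two terms have different bidegrees in the coordinates and their conjugates, so each is divisible by $|b|^2$. Thus $A=|b|^2A'(a)$. The $b$-derivative gives $A=|a|^2A''(b)$ in the same way, and the claim follows.

Replace $V$ by $V-\lambda F$. Now $A=0$, and the derivatives still vanish at all zeros (10). We must show that $C=0$ and $B=0$.

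*Step 2: $C=0$.* Write $C=\sum_{j,l}C_{jl}(a,u_j,b,v_l)$. The derivative in a direction $a'$ gives, at the zeros (10),
$$\sum_{j,l}C_{jl}\big(a',u_j,b,\rho_l(a,u_l)b\big)=0.\tag{11}$$

(i) Let $u$ be supported on one full index $j$, and let $b\neq0$. Then $\rho_j(a,u_j)b$ runs through $\mathbb H$ as $a$ varies, so $C_{jj}=0$. For odd $d$, the zeros of Step 1 give $C_{NN}(a',1,b,1)=0$, and phase invariance gives $C_{NN}=0$.

(ii) Let $j<l$ be full, and fix $a'$ and $b\ne0$. Define real-linear maps $f,g:\mathbb H\to\mathbb H$ by
$$C_{jl}(a',p,b,wb)=\langle f(p),w\rangle,\qquad C_{lj}(a',q,b,wb)=\langle g(q),w\rangle.$$
Take $u_j=p$, $u_l=q$ and all other entries zero. Since (11) holds for every $a$,
$$f(p)\,q+\tilde g(q)\,p=0,$$
where $\tilde g=\bar g$ if $\rho_j$ is the exceptional map and $\tilde g=g$ otherwise. Setting $q=1$ and then $p=1$ gives $f(p)=cp$ and $\tilde g(q)=-cq$ for one $c\in\mathbb H$. Hence $c(pq-qp)=0$ for all $p,q$. Non-commutativity forces $c=0$, so $C_{jl}=C_{lj}=0$.

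(iii) Let $d$ be odd and $j<N$. By phase invariance in $y$, the form $C_{Nj}(a',1,b,w)$ is the inner product of $w$ with a complex-linear function of $b$. Thus it equals $\langle cb+c'b\mathbf i,w\rangle$, where $c,c'\in\mathbb H$ depend real-linearly on $a'$.

Take $|b|=1$, $a=\bar b$, $u_j=p$, $u_N=1$ and all other entries zero. With $h(b)=b\mathbf i\bar b$, Eq. (11) becomes
$$C_{jN}(a',p,b,1)=-\langle c+c'h(b),\,\rho\rangle,\qquad \rho=\bar b\bar p\ \text{ or }\ \rho=pb.\tag{12}$$
The left side is linear in $b$. So on the unit sphere, $b\,c'h(b)$ in the first case and $c'h(b)\bar b$ in the second must agree with a linear function. Suppose that $c'\neq0$.

- In the first case put $b_0=\bar c'/|c'|$, and choose an imaginary unit $\mathbf n\perp h(b_0)$. On the circle $b=e^{\mathbf n\theta}b_0$ the function equals $|c'|e^{3\mathbf n\theta}h(b_0)$.
- In the second case, on the circle $b=e^{\mathbf j\theta}$ the function equals $c'e^{3\mathbf j\theta}\mathbf i$.

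A linear function has no third harmonic on such a circle, so $c'=0$.

By (12), we now have $C_{jN}(a',p,b,1)=f(a',pb)$ for a real bilinear form $f$. Phase invariance in $x$ gives $f(a'\mathbf i,p\mathbf ib)=f(a',pb)$. The choices $(p,b)=(1,w)$ and $(p,b)=(\mathbf j,-\mathbf jw)$ show that $f(a',w)$ equals both $f(a'\mathbf i,\mathbf iw)$ and its negative. So $f=0$ and $c=0$. By phase invariance, $C_{jN}=C_{Nj}=0$.

*Step 3: $B=0$.* Write $B=v^\dagger B_uv$. The $v$-derivative now gives $B_uv=0$ at all zeros (10).

Let $I$ be a set of at most three full indices. Let $u$ be supported on $I$, with entries linearly independent over $\mathbb R$. We claim that the vectors (10) span $\mathbb H^I$ over $\mathbb R$ as $a,b$ vary. Indeed, a vector $w$ orthogonal to all of them satisfies
$$\sum_{j\in I}\bar w_j\,\rho_j(a,u_j)=0\quad\text{for all }a.$$
Use the isomorphism $\mathbb H\otimes_{\mathbb R}\mathbb H\to{\rm End}_{\mathbb R}\mathbb H$ that sends $p\otimes q$ to the map $a\mapsto paq$. An ordinary term of the sum is the elementary tensor $\bar w_j\otimes\bar u_j$. A nonzero exceptional term has tensor rank four, because
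$$\bar a=-\tfrac12(a+\mathbf ia\mathbf i+\mathbf ja\mathbf j+\mathbf ka\mathbf k).$$
Two elementary tensors cannot cancel it, so the exceptional term vanishes. Independence of the $u_j$ then gives $w=0$, which proves the claim.

By continuity, $B_uv=0$ for all $u,v$ supported on $I$. Each monomial of $B_uv$ involves at most three indices. So $B_uv=0$ whenever $u,v$ are supported on full indices. This finishes the proof for even $d$.

Let $d$ be odd. Since $F(x,y)=F(y,x)$, the same argument applies to the $u$-derivative. Hence $B$ vanishes to second order on the subspace $u_N=v_N=0$. For $u=(u',t)$ and $v=(v',t)$ with real $t$, we can therefore write
$$B=t^2\big[H(v')+H'(u')+M(u',v')\big]+t^3\ell(u',v')+\kappa t^4.$$
Here $H,H'$ are Hermitian, $M$ is real bilinear and $\ell$ is real-linear. By homogeneity and phase invariance, these data determine $B$.

By (10) with $a=\bar b$ and $|b|=1$, the form $B$ and its derivatives vanish at $v'_j=\rho_j(\bar b,u'_j)b$, for all $t$. This gives $\ell=0$, $\kappa=0$ and
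$$2H(v',\cdot)+M(u',\cdot)=0.$$
The second term does not depend on $b$. So, in slot $j$, the kernel of $H$ contains all differences $\bar b\bar pb-\bar p$, or $p(b^2-1)$ in the exceptional case. Their real span contains the imaginary quaternions, and the kernel is a complex subspace. Thus $H=0$, and then $M=0$. The $u'$-derivative finally gives $H'=0$. ∎

## 5. Discussion and Generalization to Unequal Dimensions

We now prove Theorem 2. For $mn\le6$ every EW is decomposable [2], so only existence needs proof. Assume $m\le n$ and $mn>6$.

If $\mathbb 1\pm X_k$ are bi-spanning EWs on $\mathbb C^{m_k}\otimes\mathbb C^n$ for $k=1,2$, then so are $\mathbb 1\pm(X_1\oplus X_2)$ on $\mathbb C^{m_1+m_2}\otimes\mathbb C^n$. Every $m\ge2$ is a sum of twos and threes. It therefore suffices to treat $m=2$, $n\ge4$ and $m=3$, $n\ge3$.

Bi-spanning means that the functions $x_iy_j$ are linearly independent on the zeros, and likewise the functions $\bar x_iy_j$. Our forms will be invariant under a torus that acts by phases on the coordinates. Independence then needs to be checked only among functions of equal weight, that is, functions that transform with the same character.

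### 5.1 Two initial pairs

For $(m,n_0)=(2,4)$ and $(3,3)$ we exhibit a torus-invariant $X_0$ and a coordinate $y_*$ with three properties.

- (a) $\mathbb 1\pm X_0$ are block-positive and bi-spanning.
- (b) Up to scalars, their zeros form finitely many orbits. The evaluations at these orbits, for both signs together, are linearly independent functionals on the invariant forms.
- (c) For each sign, two of the orbits have $x_1x_2y_*\neq0$ and differ both in $|x_1|$ and in $|x_2|$, where $|x|=1$.

*The case $(2,4)$.* Give $x_1,x_2,y_j$ the weights $1,0,j$. Put $y_*=y_4$ and
$$X_0=\tfrac45(|x_1|^2-|x_2|^2)(|y_2|^2-|y_3|^2)+{\rm Re}\Big[x_1\bar x_2\big(2\sqrt3\,y_1\bar y_2+\tfrac45y_2\bar y_3+2\sqrt3\,y_3\bar y_4\big)\Big].$$
Let $|x|=1$, $z=|x_1|^2-|x_2|^2$ and $\varrho=1-z^2$. Minimizing $\mathbb 1\pm X_0$ over $y_1,y_4$ leaves a $2\times2$ matrix in $y_2,y_3$. Its diagonal entries are $1-\frac34\varrho\pm\frac45z$ and $1-\frac34\varrho\mp\frac45z$, and its off-diagonal entries have modulus $\sqrt\varrho/5$. The trace is positive and the determinant is $(\frac35-\frac34\varrho)^2$.

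So both operators are block-positive, and each has exactly two orbits of zeros, at $z=\pm1/\sqrt5$. Let $g=(1+\sqrt5)/2$. On these two orbits $|x_1/x_2|$ takes the values $g$ and $g^{-1}$. The ratio $|y_3/y_2|$ takes the values $g^3$ and $g^{-3}$, in opposite order for the two operators. The ratios $|y_1/y_2|=|y_4/y_3|=\sqrt{3/5}$ are constant.

The only coincidences of weights are $x_1y_j$ with $x_2y_{j+1}$, and $\bar x_2y_j$ with $\bar x_1y_{j+1}$. In each case the quotient has different moduli on the two orbits, which proves (a). The forms $|y_j|^2$ and $z|y_j|^2$, $j=2,3$, have an invertible evaluation matrix on the four orbits, which proves (b). Property (c) is immediate.

*The case $(3,3)$.* Take the pair (3), with $y_*=y_2$ and weights $e_j$ for $x_j$ and $-e_j$ for $y_j$. Property (a) is part of Theorem 1. Property (c) follows from (2), since $\tau\ne2,\frac12$.

For (b), consider the table $|x_iy_j|^2$. On the two full-support orbits it can be normalized to have all entries equal to 1. On the two orbits supported on $\{j,j+1\}$, it can be normalized to $\left(\begin{smallmatrix}\tau&\tau^2\\1&\tau\end{smallmatrix}\right)$ and its transpose.

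In a linear relation among the eight evaluations, let $c$ be the sum of the two full-support coefficients. The off-diagonal entries force each of the other six coefficients to equal $-c/(1+\tau^2)$. The diagonal entries then give $c\,(1-4\tau/(1+\tau^2))=0$, so $c=0$. The two full-support coefficients also vanish, because $X_0$ takes opposite values on these orbits.

### 5.2 Adding coordinates

Append coordinates $w_1,\dots,w_k$ to $y$, where $k=n-n_0$, and extend the old forms so that they do not depend on them. Put $w_0=y_*$ and $\chi=x_1\bar x_2$, and give $w_r$ the weight of $\chi^ry_*$. The form
$$Y=2\,{\rm Re}\sum_{r=1}^k\chi\,w_{r-1}\bar w_r$$
is invariant, and $|Y|\le1$ on unit vectors. We add $\varepsilon Y$ to $X_0$, together with a correction that preserves zeros near every orbit.

Let $O_i$ be the orbits in (b), and let $s_i=\pm1$ be the value of $X_0$ on $O_i$. In the enlarged product of projective spaces these are still the only points where $|X_0|=1$. By (b), there are invariant forms $E_j$ in the old variables with $s_iE_j=\delta_{ij}$ on $O_i$. Choose disjoint compact invariant neighbourhoods $U_i$ of the $O_i$, on which $s_iX_0>0$ and $\sum_j|s_iE_j-\delta_{ij}|\le\frac12$. On the cube $|c_j|\le2\varepsilon$ define the continuous functions
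$$f_i(c)=\max_{U_i}\ s_i\Big(X_0+\varepsilon Y+\sum_jc_jE_j\Big)-1.$$
If $c_i=2\varepsilon$, evaluation on $O_i$ gives $f_i\ge\varepsilon$. If $c_i=-2\varepsilon$, then $f_i\le\varepsilon-2\varepsilon+\varepsilon=0$.

The Poincaré–Miranda theorem [12] states that continuous functions with these signs on opposite faces of a cube have a common zero. Let $X_\varepsilon=X_0+\varepsilon Y+\sum_jc_jE_j$ at such a zero. Outside the $U_i$, $|X_0|$ is bounded away from 1. So for small $\varepsilon$ both operators $\mathbb 1\pm X_\varepsilon$ are block-positive, and $\mathbb 1-s_iX_\varepsilon$ has a zero in $U_i$. By compactness and invariance, every point of $O_i$ is a limit of such zeros as $\varepsilon\to0$.

At a zero of $\mathbb 1\pm X_\varepsilon$ with $|x|=1$, the derivative in $\bar w_r$ gives
$$w_r\pm\varepsilon(\chi w_{r-1}+\bar\chi w_{r+1})=0,\qquad w_{k+1}=0.$$
Solving downward from $r=k$ yields $w_r=(\mp\varepsilon\chi)^ry_*\,(1+O(\varepsilon^2))$. Dividing the coordinate $w_r$ by $(\mp\varepsilon)^r$ does not affect spanning, and spanning is an open condition. It is therefore enough to prove independence on the normalized zeros of $\mathbb 1\pm X_0$, with $w_r$ replaced by $\chi^ry_*$.

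None of the new functions vanishes identically. In both initial cases, the only new coincidences of weights are the pairs
$$(x_2w_r,\ x_1w_{r-1})\qquad\text{and}\qquad(\bar x_1w_r,\ \bar x_2w_{r-1}),\qquad 1\le r\le k.$$
Their quotients are $|x_2|^2$ and $|x_1|^2$, which are not constant by (c). Together with (a), this shows that both operators $\mathbb 1\pm X_\varepsilon$ are bi-spanning for small $\varepsilon>0$. Theorem 2 follows. ∎

## 6. Summary and Outlook

For two qudits of any dimension $d\ge3$, the lower and the upper separable bound of one observable can both be exposed non-decomposable witnesses. Each of them detects PPT entanglement, and neither can be improved by subtracting another witness. For $d\ge5$ the family (6) shows that the two need not be unitarily equivalent. Mirrored optimal non-decomposable pairs exist in exactly those bipartite dimensions in which PPT entanglement exists.

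Two questions are not settled here. First, we do not know whether "bi-spanning" in Theorem 2 can be replaced by "exposed" for all $m\ne n$. Second, our witnesses are not built from mutually unbiased bases, so our results do not decide whether the particular Bell-diagonal witnesses for $d=5$ in Ref. [5] are optimal.
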